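\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
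\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Lifting maximal tori over semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a smooth affine group scheme of locally constant reductive rank over a semilocal ring $R$. We prove that every maximal torus of $G$ over a quotient of $R$ lifts to $R$. For reductive $G$ this removes the hypothesis that the residue fields be large. For general $G$ it extends Grothendieck's theorem on the Zariski-local existence of maximal tori to all groups for which it can hold. One ingredient is a lifting criterion for smooth affine schemes, which also extends Banecki's theorem on uniform retract rationality to finite fields and to arbitrary semilocal bases. We finish with applications to torsors and to the lifting of points.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck proved that every smooth affine group over a field has a maximal torus \cite[XIV, 1.1]{SGA3}. Over a general base there is an obvious obstruction, since the dimension of the maximal tori of the fibres may jump. When it does not jump, maximal tori exist \'etale-locally \cite[XII, 1.7]{SGA3}. For a reductive group they exist Zariski-locally, and even over any semilocal ring \cite[XIV, 3.20]{SGA3}. This last theorem is a basic tool in the study of torsors, see for instance \cite{Ce,CGR}. It was recently extended to LG-rings by Gille and Neher \cite{GN}.

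Its proof lifts a regular element of the Lie algebra from the closed fibres, and this leaves two problems open. The first is to lift a \emph{prescribed} maximal torus. For reductive groups this is known when the residue fields are infinite \cite[Ex.\ 2.13]{GS}, or large compared with the dimension of the group \cite{Gu1}. Over a small field, however, the Lie algebra of the given torus may have no regular element. Guo \cite[\S1]{Gu2} singles this out as the obstacle that finite residue fields present to Harder's approximation argument, in his recent work on the Grothendieck--Serre conjecture. The second problem is to dispense with reductivity. Here the Cartan subalgebras of the fibres may change dimension even though the maximal tori do not, so that there is no Cartan subalgebra over the base at all. Both difficulties are illustrated in Example \ref{regularfails}.

In this paper we solve both problems, for all semilocal rings and in all characteristics.

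We fix the following conventions. Rings are commutative and need not be Noetherian, and $\rad(R)$ is the Jacobson radical of $R$. The \textit{residue fields} of a semilocal ring are those of its maximal ideals. Let $G$ be a smooth affine group scheme over a ring $R$; its fibres need not be connected. A \textit{maximal torus} of $G$ is a subtorus which is maximal in every geometric fibre. The \textit{reductive rank} of $G$ is the function on $\Spec R$ which records the dimension of the maximal tori of the geometric fibres.

\begin{theorem}\label{main}
Let $R$ be a semilocal ring and let $I$ be an ideal of $R$. Let $G$ be a smooth affine $R$-group scheme of locally constant reductive rank. Then every maximal torus of $G_{R/I}$ is the reduction of a maximal torus of $G$.
\end{theorem}

The hypothesis on the rank holds for every reductive group scheme. The word ``maximal'' cannot be dropped, even for semisimple groups over a discrete valuation ring; see Example \ref{subtori}.

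The passage from infinite to finite residue fields has nothing to do with groups. Recall that an $R$-scheme $U$ is a \textit{retract} of an $R$-scheme $V$ if the identity of $U$ factors through $V$.

\begin{theorem}\label{criterion}
Let $R$ be a semilocal ring. Let $X$ be a smooth affine $R$-scheme whose geometric fibres are non-empty and irreducible. The following are equivalent:

(i) The map $X(R')\to X(R'/I)$ is surjective whenever $R'$ is a semilocal localisation of a polynomial ring $R[y_1,\dots,y_N]$, the residue fields of $R'$ are infinite, and $I\subseteq\rad(R')$.

(ii) Some open subscheme of $X$ which meets every fibre is a retract of an open subscheme of an affine space over $R$.

(iii) The map $X(R')\to X(R'/I)$ is surjective for every semilocal $R$-algebra $R'$ and every ideal $I\subseteq\rad(R')$.

(iv) Every finite subset of $X$ has an open neighbourhood which is a retract of an open subscheme of an affine space over $R$.
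\end{theorem}

The link between lifting and retract rationality is due to Saltman \cite{Sa}, and was studied over semilocal bases by Gille and Stavrova \cite{GS}. Over an infinite field, Banecki \cite{Ba} proved that smooth retract rational varieties are uniformly retract rational, which is essentially the implication (ii)$\implies$(iv). We use his idea of approximating a rational parametrisation along its polar divisor, across an \'etale map to affine space. He obtains that map by generic linear projection. We obtain it instead by passing to a relative curve and applying Zariski's main theorem, which requires neither an infinite field nor a ground field. For a related lifting theorem, concerning $R$-trivial points of simply connected groups over a field, see \cite{RR}.

With infinite residue fields, the main point in Theorem \ref{main} is to treat the weights which are divisible by a residue characteristic $p$, since the Lie algebra of a maximal torus $T$ does not see them. In characteristic $p$ we lift the non-smooth subgroup $T[p]$, pass to its centraliser, divide by it, and repeat. This is a relative form of the induction used over fields by Grothendieck \cite[XIV, \S1]{SGA3} and by Borel and Springer \cite{BS}. We then reach mixed characteristic by Newton's method and formal gluing.

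Here are some consequences of the two theorems.

\begin{corollary}\label{existence}
A smooth affine group scheme over a semilocal ring has a maximal torus if and only if its reductive rank is locally constant. Over an arbitrary base, a smooth affine group scheme of locally constant reductive rank has a maximal torus Zariski-locally.
\end{corollary}

\begin{corollary}\label{torsors}
Let $G$ be a smooth affine group scheme over a semilocal ring $R$, and let $T$ be a maximal torus of $G$. Then $H^1(R,N_G(T))\to H^1(R,G)$ is surjective.
\end{corollary}

\begin{corollary}\label{torretract}
Let $G$ be a smooth affine group scheme of locally constant reductive rank over any ring $R$. Every finite subset of the scheme of maximal tori of $G$ has an open neighbourhood which is a retract of an open subscheme of an affine space over $R$.
\end{corollary}

\begin{corollary}\label{uniform}
Let $X$ be a smooth retract rational variety over any field, possibly finite. Then every point of $X$ has an open neighbourhood which is a retract of an open subvariety of an affine space.
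\end{corollary}

\begin{corollary}\label{points}
Let $G$ be a semisimple group scheme over a semilocal ring $R$ with finite residue fields $k_1,\dots,k_m$. The image of $G(R)\to\prod_jG(k_j)$ contains every tuple of semisimple elements. If each $k_j$ has at least four elements then this map is surjective.
\end{corollary}

One may ask whether Corollary \ref{torretract} can be strengthened when $G$ is reductive: is the scheme of maximal tori covered by open subschemes of affine spaces? Our method produces only retractions, and we do not know the answer.

\section{Preliminaries}\label{preliminaries}

Let $G$ be a smooth affine group scheme over a ring $R$, with Lie algebra $\fg$. We use the following facts from \cite{SGA3}.

(T1) The reductive rank of $G$ is lower semicontinuous. Suppose that it is locally constant. Then \'etale-locally $G$ has a maximal torus, and any two maximal tori are \'etale-locally conjugate. The functor of maximal tori is represented by a smooth affine $R$-scheme $\Tor(G)$ \cite[XII, 1.7, 1.10, 5.4]{SGA3}. A geometric fibre of $\Tor(G)$ is homogeneous under the identity component of the corresponding fibre of $G$. It is therefore irreducible, of dimension $\dim\fg/\fg^T$, where $T$ is a maximal torus of that fibre.

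(T2) The functor of subgroups of multiplicative type of $G$ is represented by a smooth $R$-scheme $\mathcal M$. For such a subgroup $S$, the orbit map $G\to\mathcal M$ through $S$ is smooth. The centraliser $Z_G(S)$ is a smooth closed subgroup with Lie algebra $\fg^S$, and it is open in the normaliser of $S$ \cite[XI, \S\S4--5]{SGA3}.

(T3) If $R$ is a field then $G$ has a maximal torus \cite[XIV, 1.1]{SGA3}.

The rest of this section contains three lemmas needed for Theorem \ref{criterion}. The first is Saltman's argument \cite{Sa}.

\begin{lemma}\label{saltman}
Let $X$ be a finitely presented closed subscheme of $\bA^N_R$ and let $F$ be a finite subset of $X$. Let $R'$ be the semilocal ring of $\bA^N_R$ at $F$, and let $I\subseteq\rad(R')$ be the ideal of $X$. If $X(R')\to X(R'/I)$ is surjective, then some open neighbourhood of $F$ in $X$ is a retract of an open subscheme of $\bA^N_R$.
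\end{lemma}

\begin{proof}
Lift the tautological point of $X(R'/I)$ to $X(R')$. By finite presentation the lift spreads out to a morphism $\rho:W\to X$, where $W$ is an open neighbourhood of $F$ in $\bA^N_R$. After shrinking $W$, the restriction of $\rho$ to $U:=X\cap W$ is the inclusion. Then $U$ is a retract of $\rho^{-1}(U)$.
\end{proof}

For the next two lemmas, let $R$ be semilocal with maximal ideals $\fm_1,\dots,\fm_m$ and residue fields $k_1,\dots,k_m$, and let $I\subseteq\rad(R)$. Given an $R/I$-point $s$ of an $R$-scheme, we write $s_j$ for the induced $k_j$-point. We will often use that a finite subset of an affine scheme has arbitrarily small principal open neighbourhoods, by prime avoidance.

\begin{lemma}\label{curve}
Let $X$ be a smooth affine $R$-scheme of relative dimension $d\geq1$, and let $s\in X(R/I)$. Let $Q_0\in\cO(X)$ have non-zero image in $\cO_{X_{k_j},s_j}$ for every $j$. There exist an affine locally closed subscheme $C\subseteq X$, smooth of relative dimension $1$ and containing $s$, and a multiple $Q\in\cO(C)$ of $Q_0|_C$, such that $Q$ vanishes on $s$ and has non-zero image in $\cO_{C_{k_j},s_j}$ for every $j$.
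\end{lemma}

\begin{proof}
By the Chinese remainder theorem there are $u_1,\dots,u_d\in\cO(X)$ which vanish on $s$ and give a regular system of parameters in each $\cO_{X_{k_j},s_j}$. The morphism $(u_1,\dots,u_d):X\to\bA^d_R$ is \'etale at each $s_j$, and $Q_0$ has a non-zero expansion in each $k_j[[u_1,\dots,u_d]]$.

Order monomials by comparing first the exponents of $u_d$, then those of $u_{d-1}$, and so on. Let $N\geq2$ exceed all exponents in the least monomial of each of these $m$ expansions. Give $u_i$ the weight $N^{i-1}$. Since $(N-1)\sum_{l<i}N^{l-1}<N^{i-1}$, the least monomial of each expansion is its unique monomial of least weight. So each expansion stays non-zero under the substitution $u_i=u_1^{N^{i-1}}$.

The equations $u_i=u_1^{N^{i-1}}$, for $2\leq i\leq d$, define a closed subscheme of $X$ containing $s$, on which $u_1$ is \'etale at each $s_j$. Let $C$ be an affine open neighbourhood of $s_1,\dots,s_m$ in it on which $u_1$ is \'etale. Then $C$ contains $s$, because $I\subseteq\rad(R)$. Take $Q=u_1Q_0|_C$.
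\end{proof}

The third lemma is in the spirit of Lindel's lemma \cite{Li}. What matters is that the divisor is given in advance and the coordinate is chosen afterwards.

\begin{lemma}\label{coordinate}
Let $C$ be a smooth affine $R$-scheme of relative dimension $1$, and let $s\in C(R/I)$. Let $Q\in\cO(C)$ vanish on $s$ and have non-zero image in each $\cO_{C_{k_j},s_j}$. Let $B$ be the semilocal ring of $C$ at $s_1,\dots,s_m$, and let $A$ be the semilocal ring of $R[t]$ at the ideals $(\fm_j,t)$. There exist a faithfully flat $R$-algebra homomorphism $A\to B$ and an element $P\in A$ such that:

(a) the image of $t$ in $B$ vanishes on $s$;

(b) $PB=QB$, and $P$ is a non-zero-divisor of $B$ lying in $\rad(B)$;

(c) $B=A+P^NB$ for every $N\geq1$.
\end{lemma}

\begin{proof}
Put $E=\cO(C)/(Q^2)$. Each $s_j$ is isolated in its fibre of $\Spec E\to\Spec R$. So, after shrinking $C$ around these points, we may assume that $E$ is quasi-finite over $R$. By Zariski's main theorem \cite[00QB]{Stacks} there is a finite $R$-subalgebra $D\subseteq E$ such that $\Spec E\to\Spec D$ is an open immersion. The ring $D$ is semilocal.

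Let $\fa$ be the kernel of the surjection $D\to R/I$ given by $s$. The maximal ideals of $D$ containing $\fa$ are the ideals $\fn_j=\fa+\fm_jD$ corresponding to the points $s_j$. As $Q^2$ vanishes to order at least two at $s_j$, the cotangent space of $D\otimes_Rk_j$ at $\fn_j$ is that of $C_{k_j}$ at $s_j$, and $\fa$ maps onto it. By the Chinese remainder theorem there is an element of $\fa$ which is non-zero in each of these $m$ cotangent spaces and lies in no maximal ideal of $D$ other than $\fn_1,\dots,\fn_m$. Lift it from $E$ to $\cO(C)$, and send $t$ to the lift.

The resulting morphism $C\to\bA^1_R$ is \'etale at $s_j$ and sends $s_j$ to $(\fm_j,t)$. It therefore induces a faithfully flat homomorphism $A\to B$ satisfying (a).

The ring $D\otimes_{R[t]}A$ is finite over $A$, so its maximal ideals lie over the ideals $(\fm_j,t)$. By the choice of $t$ they are precisely the $\fn_j$. Hence $D\otimes_{R[t]}A=B/Q^2B$. Thus $B/Q^2B$ is finite over $A$, and its quotient by $(\fm_j,t)$ is $k_j$, since $t$ is a uniformiser of $\cO_{C_{k_j},s_j}$. By Nakayama's lemma, $A\to B/Q^2B$ is surjective.

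Choose $P\in A$ with $P\equiv Q\pmod{Q^2B}$. Since $Q\in\rad(B)$, the elements $P$ and $Q$ differ by a unit of $B$. Moreover $Q$ is a non-zero-divisor of $B$, as it is one in the closed fibres and $C$ is flat and finitely presented over $R$ \cite[046Z]{Stacks}. This proves (b). Finally $B=A+PB$, and iterating this equality gives (c).
\end{proof}

\section{The lifting criterion}\label{sec:criterion}

\underline{Proof of Theorem \ref{criterion}.}

\begin{proof}
The relative dimension $d$ of $X$ is locally constant on $\Spec R$. Decomposing $R$ as a finite product, we may assume it is constant. If $d=0$ then $X\to\Spec R$ is \'etale and bijective on geometric points, so it is an isomorphism and there is nothing to prove. Assume $d\geq1$. Let $\eta_1,\dots,\eta_m$ be the generic points of the closed fibres of $X$. As $X\to\Spec R$ is open and has irreducible fibres, an open subscheme of $X$ meets every fibre if and only if it contains every $\eta_j$.

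The implications (iii)$\implies$(i) and (iv)$\implies$(ii) are now clear, and (iii)$\implies$(iv) follows from Lemma \ref{saltman}.

(i)$\implies$(ii). Apply Lemma \ref{saltman} with $F=\{\eta_1,\dots,\eta_m\}$. The residue fields of the ring $R'$ occurring there are the function fields of the closed fibres of $X$, which are infinite because $d\geq1$.

(ii)$\implies$(iii). Condition (ii) is preserved by base change, so we may assume that $R'=R$. Let $s\in X(R/I)$. We must lift $s$ to $X(R)$.

By (ii) there are open subschemes $U\subseteq X$ and $V\subseteq\bA^n_R$, and morphisms $i:U\to V$ and $\rho:V\to X$, such that $U$ contains every $\eta_j$ and $\rho\circ i$ is the inclusion. Choose a polynomial $H$ whose non-vanishing locus $V_0$ lies in $V$ and contains every $i(\eta_j)$. Then choose $Q_0\in\cO(X)$ whose non-vanishing locus lies in $i^{-1}(V_0)$ and contains every $\eta_j$. Embed $X$ as a closed subscheme of $\bA^M_R$. After replacing $H$ by a power, we can write $\rho=(F_1/H,\dots,F_M/H)$ on $V_0$, with polynomials $F_l$.

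Apply Lemma \ref{curve} and then Lemma \ref{coordinate}, to obtain $A\to B$ and $P\in A$. We regard $A$, $B$ and $A[1/P]$ as subrings of $B[1/P]$. By faithful flatness $A\cap P^NB=P^NA$ for all $N$, so
\begin{equation}\label{intersection}
A=B\cap A[1/P].
\end{equation}
Let $b=(b_1,\dots,b_M)\in X(B)$ be the point given by the inclusion $C\subseteq X$. Since $Q_0(b)$ is invertible in $B[1/P]$, we have a point $a:=i(b)\in B[1/P]^n$ for which $H(a)$ is a unit and $F_l(a)=b_lH(a)$.

In new variables $z=(z_1,\dots,z_n)$, define
$$h(z)=\frac{H(a+z)}{H(a)}-1,\qquad f_l(z)=\frac{F_l(a+z)-b_lH(a+z)}{H(a)}.$$
These are polynomials over $B[1/P]$ without constant term. Choose $N\geq1$ such that $P^{N-1}$ multiplies all their coefficients into $B$. By Lemma \ref{coordinate}(c) there is $a'\in A[1/P]^n$ such that $w:=a'-a$ lies in $P^NB^n$. Then $h(w)$ and all the $f_l(w)$ lie in $PB\subseteq\rad(B)$.

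It follows that $H(a')=H(a)(1+h(w))$ is a unit of $B[1/P]$. By faithful flatness it is a unit of $A[1/P]$. So $b':=\rho(a')$ is a well-defined point of $X(A[1/P])$, and its coordinates are
$$b'_l=b_l+\frac{f_l(w)}{1+h(w)}\in b_l+PB.$$
By \eqref{intersection} these coordinates lie in $A$. Hence $b'\in X(A)$.

Let $x\in X(R)$ be the value of $b'$ at $t=0$. By Lemma \ref{coordinate}(a), the homomorphism $A\to R/I$ given by $t\mapsto0$ is the composite of $A\to B$ with the homomorphism $B\to R/I$ given by $s$. The latter kills $P$ and sends $b$ to $s$. Since $b'\equiv b\pmod{PB}$, we conclude that $x$ reduces to $s$.
\end{proof}

\section{Maximal tori}\label{sec:tori}

In this section we prove Theorem \ref{main}. Throughout, $G$ is a smooth affine $R$-group scheme of locally constant reductive rank, and $\fg$ is its Lie algebra. For a torus $T$ and an integer $p\geq0$, we write $T[p]$ for the kernel of the $p$-th power map; thus $T[0]=T$.

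Suppose first that $R$ is an algebra over a field of characteristic $p\geq0$. Let $\mathcal S$ be the functor of subgroups of $G$ which are \'etale-locally of the form $T[p]$, for a maximal torus $T$. By (T1) and (T2), $\mathcal S$ is \'etale-locally on $\Spec R$ the image of a smooth orbit map $G\to\mathcal M$. So it is an open subscheme of $\mathcal M$. In particular it is smooth, of relative dimension $\dim\fg/\fg^S$ at a geometric point $S$. If $p=0$ then $\mathcal S=\Tor(G)$.

Let $\mathcal Y$ be the scheme of pairs $(S,x)$, where $S$ is a point of $\mathcal S$ and $x$ is a section of $\fg^S$ such that $\ad x$ is invertible on $\fg/\fg^S$. It is open in a vector bundle over $\mathcal S$. Hence it is smooth over $R$, of the same relative dimension as $\fg$.

\begin{lemma}\label{openimmersion}
The morphism $\mathcal Y\to\fg$ given by $(S,x)\mapsto x$ is an open immersion.
\end{lemma}

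\begin{proof}
We show that it is \'etale and injective on geometric points. Both schemes are smooth over $R$, so we may assume that $R$ is an algebraically closed field.

The morphism is $G$-equivariant. So the image of its differential at $(S,x)$ contains $[\fg,x]$, as well as $\fg^S$. These subspaces span $\fg$. By dimension the differential is bijective, and the morphism is \'etale.

For injectivity, let $(S,x)$ and $(S',x)$ be points of $\mathcal Y$, and put $Z=Z_G(S)$.

Assume $p=0$. Then $Z^\circ$ is nilpotent, with unique maximal torus $S$ \cite[11.7, 12.1]{Bo}. So $\ad x$ is nilpotent on $\fg^S$, which is therefore the generalised null space of $\ad x$. The same holds for $\fg^{S'}$. Hence $Z^\circ=Z_G(S')^\circ$, and $S=S'$.

Assume $p>0$. We use that every connected subgroup of multiplicative type (a \textit{toroid}) of a smooth affine group over a field lies in a maximal torus \cite[Thm.\ 1.1]{Se}. Let $S_1$ be a toroid of $Z$ which is killed by $p$. Then $SS_1$ is again a toroid killed by $p$, so it lies in $T_1[p]$ for some maximal torus $T_1$ of $G$. But $T_1[p]$ has the same order as $S$. Thus $S_1\subseteq S$.

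Recall that restricted subalgebras of $\Lie(Z)=\fg^S$ correspond to subgroups of $Z$ of height at most $1$ \cite[II, \S7, no.\ 4]{DG}. For large $r$ the element $x^{[p]^r}$ is semisimple, so the restricted subalgebra it generates corresponds to a toroid killed by $p$. By the previous paragraph $x^{[p]^r}\in\Lie(S)$, and $\Lie(S)$ centralises $\fg^S$. So once more $\fg^S$ is the generalised null space of $\ad x$, and $\fg^S=\fg^{S'}$. In particular $\Lie(S')\subseteq\Lie(Z)$, whence $S'\subseteq Z$. Therefore $S'\subseteq S$, and equality holds by comparing orders.
\end{proof}

Now let $R$ be any semilocal ring, and let $T$ be a maximal torus of $G$. At a geometric point over a maximal ideal of $R$, each non-zero weight of $T$ on $\fg$ is a positive multiple of a unique indivisible character $\beta$. We call $x\in\Lie(T)$ \textit{generic} if $d\beta(x)\neq0$ for all these $\beta$, at all these points. This condition depends only on $x$ modulo $\rad(R)$.

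\begin{lemma}\label{generic}
Let $R$ and $T$ be as above. Let $n$ be the product of the distinct positive characteristics of the residue fields of $R$.

(a) If the residue fields of $R$ are infinite, then $\Lie(T)$ contains a generic element.

(b) If $x$ is generic, then the determinant of $\ad x$ on $\fg/\fg^T$ divides a power of $n$.

(c) If $R$ is an $\mathbb F_p$-algebra and $x$ is generic, then $(T[p],x)\in\mathcal Y(R)$.
\end{lemma}

\begin{proof}
The differential of an indivisible character is non-zero in every characteristic. So in each closed fibre we need only avoid finitely many geometric hyperplanes, and (a) follows by the Chinese remainder theorem.

Parts (b) and (c) may be checked over the strict henselisations of $R$ at its maximal ideals, where $T$ splits. On the weight space of $\alpha=c\beta$, the operator $\ad x$ is multiplication by $c\,d\beta(x)$, and $d\beta(x)$ is a unit. Every prime number not dividing $n$ is invertible in $R$, which gives (b). The weights on $\fg/\fg^{T[p]}$ are those with $p\nmid c$, which gives (c).
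\end{proof}

\begin{proposition}\label{charp}
Let $R$ be a semilocal $\mathbb F_p$-algebra with infinite residue fields, and let $I\subseteq\rad(R)$. Then every maximal torus $\overline T$ of $G_{R/I}$ lifts to a maximal torus of $G$.
\end{proposition}

\begin{proof}
Consider the non-zero weights of maximal tori on the Lie algebras of the geometric closed fibres of $G$. If there are none, put $e(G)=0$. Otherwise let $e(G)$ be the largest integer $e$ such that one of them is divisible by $p^{e-1}$ in its character group. We induct on $e(G)$. If $e(G)=0$ then $\Tor(G)$ has relative dimension $0$ by (T1), so $\Tor(G)=\Spec R$ and we are done.

Assume $e(G)>0$. Choose a generic $\overline x\in\Lie(\overline T)$ and lift it to $x\in\fg$. By Lemma \ref{generic}(c), the section $x$ sends every closed point of $\Spec R$ into the image of $\mathcal Y$. By Lemma \ref{openimmersion} there is a unique $S$ with $(S,x)\in\mathcal Y(R)$, and $S$ reduces to $\overline T[p]$.

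Put $Z=Z_G(S)$. As $S$ is finite locally free and central in $Z$, the quotient $G'=Z/S$ is a smooth affine $R$-group scheme \cite[V, 4.1]{SGA3}. \'Etale-locally we have $S=T[p]$ for a maximal torus $T$ of $G$. Then $T$ is a maximal torus of $Z$, and $T/S$ is one of $G'$. So $G'$ has locally constant reductive rank. By (T1), every maximal torus of $G'$ is \'etale-locally conjugate to $T/S$, and a conjugating element lifts to $Z$ fppf-locally. Hence the preimage in $Z$ of a maximal torus of $G'$ is a maximal torus of $G$.

On a geometric closed fibre, the identification $Z/T=G'/(T/S)$ gives a $T$-equivariant isomorphism of tangent spaces
$$\fg^S/\Lie(T)\cong\Lie(G')/\Lie(T/S).$$
So the non-zero weights of $T/S$ on $\Lie(G')$ are the non-zero weights of $T$ on $\fg$ which lie in $pX^*(T)=X^*(T/S)$. It follows that $e(G')=e(G)-1$. By induction, the maximal torus $\overline T/\overline T[p]$ of $G'_{R/I}$ lifts to a maximal torus of $G'$. The preimage of this lift in $Z$ is the required torus.
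\end{proof}

\begin{proposition}\label{infinite}
Let $R$ be a Noetherian semilocal ring with infinite residue fields, and let $I\subseteq\rad(R)$. Then every maximal torus $\overline T$ of $G_{R/I}$ lifts to a maximal torus of $G$.
\end{proposition}

\begin{proof}
Let $X=\Tor(G)$, and let $n$ be as in Lemma \ref{generic}. Then $R[1/n]$ is a $\mathbb Q$-algebra. Let $\hR$ be the $n$-adic completion of $R$, and put $\hg=\fg\otimes_R\hR$. The ring $\hR$ is semilocal, and its closed points are the closed points of $\Spec R$ of positive characteristic. We will construct compatible tori over $\hR$ and over $R[1/n]$. If $n=1$ then $\hR=0$, and the assertions about $\hR$ below are empty.

\underline{\textbf{Step 1.}} A lift over $\hR$.

The ring $R/nR$ is the product of the rings $R/pR$ for $p\mid n$. So by Proposition \ref{charp}, the reduction of $\overline T$ modulo $I+nR$ lifts to $X(R/nR)$. Since $X$ is affine, this lift and $\overline T$ glue to a point of $X(R/(I\cap nR))$. Since $X$ is smooth, we can lift this point successively to $X(R/(I\cap n^rR))$ for all $r\geq1$. Reducing modulo $n^r$ and passing to the limit gives $T'\in X(\hR)$ which agrees with $\overline T$ over $\hR/I\hR$.

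Choose a generic $\overline x\in\Lie(\overline T)$, and choose $x'\in\Lie(T')$ which agrees with $\overline x$ modulo $I\hR$. Then $x'$ is generic. Write $\hg=\fc\oplus\fd$, where $\fc=\hg^{T'}$ and $\fd$ is its $T'$-stable complement. We have $[\fc,\fd]\subseteq\fd$. By Lemma \ref{generic}(b), the element $\delta=\det(\ad x'|_{\fd})$ divides $n^a$ for some $a\geq1$. If $c\in\fc$ is congruent to $x'$ modulo $n^{a+1}$, then $\det(\ad c|_{\fd})\in\delta(1+n\hR)$. So for every such $c$,
\begin{equation}\label{det}
\det(\ad c|_{\fd})\text{ divides }n^a,\qquad\text{and hence}\qquad n^a\fd\subseteq[c,\fd].
\end{equation}
The map $I\fg\to I\hg/n^{2a+1}I\hg$ is surjective. We can therefore choose a lift $x\in\fg$ of $\overline x$ such that
$$x-x'\in n^{2a+1}I\hg.$$

\underline{\textbf{Step 2.}} Adjusting the lift so that it centralises $x$.

We use Newton's method. Suppose that $r\geq2a+1$, and that $y=c+w$, where $c\in\fc$ is congruent to $x'$ modulo $n^{a+1}$ and $w\in n^rI\fd$. This holds for $y=x$ and $r=2a+1$. Put $J=n^{r-a}I\hR$. By \eqref{det} there is $v\in J\fd$ with $[c,v]=w$. The kernel of $G(\hR/J^2)\to G(\hR/J)$ is $J\hg/J^2\hg$. As $G$ is smooth and $\hR$ is $J$-adically complete, the class of $v$ in this kernel lifts to some $h\in G(\hR)$. Since $w\in J\hg$, we have
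$$\Ad(h)y\equiv y+[v,y]\equiv c+w+[v,c]=c\pmod{J^2\hg}.$$
Now $J^2\subseteq n^{2r-2a}I\hR\subseteq n^{r+1}I\hR$. So $\Ad(h)y$ has the same form as $y$, with $r+1$ in place of $r$.

Repeat this construction, starting from $x$. The products of the elements $h$ converge to some $g\in G(\hR)$ with $g\equiv1\pmod{I\hR}$, such that $\Ad(g)x$ lies in $\fc$ and is congruent to $x'$ modulo $n^{a+1}$. Put $T_1=g^{-1}T'g$. Then $T_1$ agrees with $\overline T$ over $\hR/I\hR$, and $x\in\hg^{T_1}$. By \eqref{det}, $\ad x$ is invertible on $\hg/\hg^{T_1}$ once $n$ is inverted.

\underline{\textbf{Step 3.}} Gluing.

Consider the scheme $\mathcal Y$ attached to $G_{R[1/n]}$, with $p=0$. By Step 2 and Lemma \ref{generic}(b) respectively,
\begin{equation}\label{pairs}
(T_1,x)\in\mathcal Y(\hR[1/n])\qquad\text{and}\qquad(\overline T,\overline x)\in\mathcal Y((R/I)[1/n]).
\end{equation}
Let $\mathfrak p$ be a prime of $R$ not containing $n$, and let $\fm\supseteq\mathfrak p$ be a maximal ideal. If $n\in\fm$ then $\mathfrak p$ lies in the image of $\Spec\hR[1/n]$, by going down. If $n\notin\fm$ then $\mathfrak p$ specialises to the point $\fm$ of $\Spec(R/I)[1/n]$. In both cases \eqref{pairs} shows that $x$ sends $\mathfrak p$ into the image of $\mathcal Y$, since this image is open. By Lemma \ref{openimmersion} there is a unique $T_2\in X(R[1/n])$ with $(T_2,x)\in\mathcal Y(R[1/n])$. The same lemma shows that $T_2$ agrees with $T_1$ over $\hR[1/n]$, and with $\overline T$ over $(R/I)[1/n]$.

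By formal gluing \cite[05E5]{Stacks} we have $R=\hR\times_{\hR[1/n]}R[1/n]$. As $X$ is affine, $T_1$ and $T_2$ come from a point $T\in X(R)$. Its reduction modulo $I$ agrees with $\overline T$ over both $\hR/I\hR$ and $(R/I)[1/n]$. The ring $R/I$ injects into the product of these two rings, so $T$ lifts $\overline T$.
\end{proof}

\underline{Proof of Theorem \ref{main}.}

\begin{proof}
Let $I'$ be the intersection of $I$ with the maximal ideals of $R$ which do not contain $I$. Then $I'\subseteq\rad(R)$, and $R/I'$ is the product of $R/I$ with finitely many fields. By (T3), a maximal torus over $R/I$ extends to one over $R/I'$. So we may assume that $I\subseteq\rad(R)$. Decomposing $R$, we may also assume that the reductive rank is constant.

Write $R$ as the filtered colimit of the semilocalisations $R_\lambda$ of its finitely generated subrings, taken at the primes below the maximal ideals of $R$. For large $\lambda$, the group $G$ comes from a smooth affine $R_\lambda$-group scheme $G_\lambda$. The reductive rank of $G_\lambda$ is semicontinuous by (T1), so its level sets are constructible. After increasing $\lambda$ it is therefore constant \cite[\S8.3]{EGA}.

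By (T1), Theorem \ref{criterion} applies to the $R_\lambda$-scheme $\Tor(G_\lambda)$. Condition (i) of that theorem involves only Noetherian rings, so it holds by Proposition \ref{infinite}. Hence condition (iii) holds. Applying it to the $R_\lambda$-algebra $R$ completes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

We now prove Corollaries \ref{existence}--\ref{points}, and end with two examples.

\underline{Proof of Corollary \ref{existence}.}

\begin{proof}
The relative dimension of a torus is locally constant, so the condition is necessary. For sufficiency, apply Theorem \ref{main} with $I=R$. The second assertion follows by spreading out a maximal torus from a local ring of the base, since $\Tor(G)$ is finitely presented.
\end{proof}

\underline{Proof of Corollary \ref{torsors}.}

\begin{proof}
By (T1) we have $\Tor(G)=G/N_G(T)$. Let $E$ be a $G$-torsor and let $G'$ be the twist of $G$ by $E$. Then $E/N_G(T)=\Tor(G')$. The group $G'$ is smooth and affine, with the same reductive rank as $G$. So $E/N_G(T)$ has an $R$-point by Corollary \ref{existence}, and such a point is a reduction of $E$ to $N_G(T)$.
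\end{proof}

\underline{Proof of Corollary \ref{torretract}.}

\begin{proof}
Combine Lemma \ref{saltman} with Theorem \ref{main}, applied over the semilocal ring $R'$ of that lemma.
\end{proof}

\underline{Proof of Corollary \ref{uniform}.}

\begin{proof}
By definition, a dense open subvariety of $X$ is a retract of an open subvariety of an affine space. Hence $X$ is geometrically irreducible, and every non-empty affine open subvariety of $X$ satisfies condition (ii) of Theorem \ref{criterion}. So it satisfies condition (iv).
\end{proof}

\underline{Proof of Corollary \ref{points}.}

\begin{proof}
We combine Theorem \ref{main} with the norm argument of Harder \cite{Ha}. Let $g_j\in G(k_j)$ be semisimple, and choose a maximal torus of $G_{k_j}$ containing $g_j$. By Theorem \ref{main}, these tori lift simultaneously to a maximal torus $T$ of $G$. The roots of a semisimple group span a subgroup of finite index in the character lattice, so only finitely many automorphisms of the lattice preserve them. Hence $T$ splits over a finite \'etale cover $R'$ of $R$.

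Units lift along $R'\to R'/\rad(R)R'$, so $T(R')\to\prod_jT(R'\otimes_Rk_j)$ is surjective. The norm $\Res_{R'/R}(T_{R'})\to T$ is surjective and its kernel is a torus, so by Lang's theorem it is surjective on $k_j$-points. Therefore $(g_j)_j$ lies in the image of $T(R)$.

It remains to show that $G(k_j)$ is generated by its semisimple elements when $|k_j|\geq4$. Let $p$ be the characteristic of $k_j$. These elements generate a normal subgroup whose quotient is a $p$-group, generated by the images of the unipotent elements. Every unipotent element lies in the image of $G^{\mathrm{sc}}(k_j)$, where $G^{\mathrm{sc}}$ is the simply connected cover. The group $G^{\mathrm{sc}}(k_j)$ is perfect when $|k_j|\geq4$ \cite[Thm.\ 24.17]{MT}. So the quotient is trivial.
\end{proof}

\begin{example}\label{regularfails}
Let $G=\mathrm{GL}_r$ over $\mathbb F_q$, with $q<r$. Every diagonal matrix has a repeated eigenvalue, so the Lie algebra of the diagonal torus contains no regular element.

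Next let $G=\mathbb G_a^2\rtimes\mathbb G_m$ over $\mathbb Z_{(p)}$, where $\mathbb G_m$ acts with weights $1$ and $p$. The reductive rank of $G$ is constant. However, the Cartan subalgebras of $\Lie(G)$ have dimension $1$ in the generic fibre and dimension $2$ in the closed fibre.
\end{example}

\begin{example}\label{subtori}
Let $D$ be a central division algebra over $\mathbb Q$ of odd prime degree $\ell$ which is unramified at $p$. Let $\Lambda$ be a maximal $\mathbb Z_{(p)}$-order of $D$, and let $G=\mathrm{SL}_1(\Lambda)$. The closed fibre of $G$ is $\mathrm{SL}_\ell$, which has subtori of dimension $1$. None of them lifts to $G$. Indeed, a maximal torus of $G_{\mathbb Q}$ is the norm one torus of a field extension of degree $\ell$. The Galois group of the normal closure contains an $\ell$-cycle, which acts irreducibly on the rational character space of dimension $\ell-1\geq2$. So $G_{\mathbb Q}$ has no subtorus of dimension $1$.
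\end{example}

\end{document}
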